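\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof that damping eliminates flutter\\ for clamped von Karman plates in subsonic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider a clamped von Karman plate, without rotational inertia, coupled to a subsonic potential flow in a half-space. Lasiecka and Webster proved that finite energy trajectories with localized flow data converge strongly to the stationary set when the damping is large. Balakrishna, Lasiecka and Webster later removed the size condition by microlocal analysis. We give a short and elementary proof, valid for any positive damping and without localization of the data. The main step is to subtract from the flow the plane wave that the plate would emit as a piston. The remainder solves a wave equation with a square integrable source, so the ordinary energy inequality applies to it. No attractor, delay equation, higher regularity or microlocal estimate is used.
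\vskip.15cm
\noindent {\em Key Terms}: strong stability, nonlinear plates, aeroelasticity, flutter, Huygens' principle
\vskip.15cm
\noindent {\em 2020 MSC}: 74F10, 74K20, 76G25, 35B40, 35L05
\end{abstract}

\section{Introduction}

A thin panel exposed to a stream of gas may draw energy from the stream and oscillate indefinitely. This is {\em flutter}, and its suppression is a basic task of aeroelasticity. A clamped panel in a subsonic stream is expected to behave differently: it may buckle, but it should come to rest.

In mathematical terms, every finite energy solution of a damped nonlinear plate equation, coupled to a convected wave equation, should approach the set of equilibria. Lasiecka and Webster \cite{LW} proved this for the von Karman plate with large damping. The purpose of this paper is to give a simple proof of their theorem.

The obstacle is that dissipation acts only on the plate, and reaches the gas through a Neumann condition whose datum is merely in $L_2$. General $L_2$ Neumann data do not produce waves of finite energy \cite{tataru}. Here, however, the datum is the material derivative of a displacement $u$ that has two spatial derivatives. An explicit subtraction trades this boundary datum for the interior source $\Delta u$, and the loss of regularity disappears.

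\subsection{Previous literature in relation to this paper}

Convergence to equilibria was first obtained for models in which the plate velocity is more regular, because of rotational inertia \cite[Chapter 6]{CL} or thermal effects \cite{ryz}. For the model without these terms, Chueshov, Lasiecka and Webster \cite{delay} reduced the system to a plate equation with delay and constructed a compact attracting set for the plate.

The proof in \cite{LW} starts from that attractor. It propagates higher regularity for all time, deduces convergence for smooth data, and reaches finite energy data through a uniform-in-time continuity estimate. The last step requires large viscous and static damping. For the Berger plate, the static damping was removed in \cite{LW2}.

The closest work is that of Balakrishna, Lasiecka and Webster \cite{BLW}, who proved convergence for the von Karman plate with any positive viscous damping and localized flow data. They also use the delay reduction and the attractor. They then show, by microlocalizing the Neumann datum, that the regularity of the plate compensates for the loss in the Neumann problem. The discovery of this compensation is theirs. Theorem \ref{flowthm} below obtains a compensation of the same kind from a one-line identity.

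\subsection{Notation}

We write $\xb=(x,y,z)$, $\R^3_+=\{z>0\}$ and $K_\rho=\{\xb\in\R^3_+:|\xb|\le\rho\}$. The plate occupies a smooth bounded domain $\Omega$ in the plane $\{z=0\}$, and we fix $R$ with $\overline\Omega\subset\{|\xb|<R\}$. Functions on $\Omega$ are extended by zero to the plane. The symbol $\Delta$ denotes the Laplacian in the spatial variables on which a function depends, and
$$D=\partial_t+U\partial_x,\qquad 0\le U<1 .$$

The norm of $L_2(\Omega)$ is $\|\cdot\|$, and $\lb g,h\rb=\int_\Omega gh$. The norm of $H^2(\Omega)$ is $\|\cdot\|_2$; on $H^2_0(\Omega)$ it is equivalent to $\|\Delta\cdot\|$. We set
$$\|u\|_*=\|u\|_{L_\infty(\Omega)}+\|\nabla u\|.$$
By the compact Sobolev embeddings, weak convergence in $H^2_0(\Omega)$ implies convergence in $\|\cdot\|_*$.

For the flow we use the Hilbert space $W=\{\phi\in L_6(\R^3_+):\nabla\phi\in L_2(\R^3_+)\}\supset H^1(\R^3_+)$, with the gradient norm. Let $\tr\phi$ denote the trace on $\Omega$. The Sobolev and trace inequalities give
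\begin{equation}\label{sob}
\|\phi\|_{H^1(K_\rho)}\le C_\rho\|\nabla\phi\|_{L_2(\R^3_+)},\qquad \|\tr\phi\|\le C\|\phi\|_{H^1(K_R)} .
\end{equation}
For a time-dependent $\phi$ we put
$$|\phi(t)|_\rho^2=\|\phi(t)\|^2_{H^1(K_\rho)}+\|\phi_t(t)\|^2_{L_2(K_\rho)}.$$

\subsection{Description of the model}

The displacement $u$ and the flow potential $\phi$ satisfy, for $t>0$,
\begin{equation}\label{sys}
\begin{cases}
u_{tt}+\Delta^2u+ku_t+F(u)=\tr D\phi &\text{in }\Omega,\\
u=\partial_\nu u=0&\text{on }\partial\Omega,\\
D^2\phi=\Delta\phi&\text{in }\R^3_+,\\
\phi_z=Du&\text{on }\{z=0\}.
\end{cases}
\end{equation}
Throughout, $k>0$, $\beta\ge0$, $p_0\in L_2(\Omega)$, $F_0\in H^4(\Omega)$, and
$$F(u)=\beta u-[u,v(u)+F_0]-p_0,\qquad [u,w]=u_{xx}w_{yy}+u_{yy}w_{xx}-2u_{xy}w_{xy}.$$
The Airy stress function $v(u)\in H^2_0(\Omega)$ solves $\Delta^2v(u)=-[u,u]$. The potential of $F$ is
$$\Pi(u)=\tfrac14\|\Delta v(u)\|^2+\tfrac\beta2\|u\|^2-\tfrac12\lb[u,F_0],u\rb-\lb p_0,u\rb .$$
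We need only the following properties of the nonlinearity, which are proved in Section \ref{prelim}.

\begin{lemma}\label{vk}
\begin{enumerate}
\item[(i)] $\Pi$ is $C^1$ on $H^2_0(\Omega)$ with $\Pi'=F$. On bounded subsets of $H^2_0(\Omega)$,
$$\|F(u)-F(w)\|_{L_1(\Omega)}\le C\|u-w\|_2,\qquad |\Pi(u)-\Pi(w)|\le C\|u-w\|_* .$$
\item[(ii)] For each $\epsilon>0$ there is $M_\epsilon$ such that $\|u\|_*^2\le\epsilon\big(\|\Delta u\|^2+\|\Delta v(u)\|^2\big)+M_\epsilon$ on $H^2_0(\Omega)$.
\end{enumerate}
\end{lemma}

\subsection{Solutions and energies}

Let $Y=H^2_0(\Omega)\times L_2(\Omega)\times H^1(\R^3_+)\times L_2(\R^3_+)$. We use the notions of solution from \cite{LW}. A {\em strong solution} on $[0,T]$ has $(u,u_t,\phi,\phi_t)$ in $C([0,T];Y)\cap W^{1,1}_{loc}(0,T;Y)$. For almost every $t$ it satisfies $\Delta^2u\in L_2(\Omega)$, $\phi\in H^2(\R^3_+)$ and \eqref{sys}. A {\em generalized solution} is, on every $[0,T]$, a limit in $C([0,T];Y)$ of strong solutions. Each initial datum in $Y$ determines a unique generalized solution \cite{webster}. Our proofs use only the definition.

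Generalized solutions satisfy two weak formulations. Both follow for strong solutions by integration by parts, and both pass to the limit (the first by Lemma \ref{vk}(i)). First,
\begin{equation}\label{weakplate}
\int\lb\Delta u,\Delta\eta\rb\,dt=\int\Big(\lb u_t,\eta_t-k\eta\rb-\lb F(u),\eta\rb-\lb\tr\phi,D\eta\rb\Big)dt
\end{equation}
for all $\eta\in C(\R;H^2_0(\Omega))\cap C^1(\R;L_2(\Omega))$ with compact support in $t>0$. Second, {\em we always extend flow potentials evenly in $z$}. Then $\phi_z$ jumps by $2Du$ across $z=0$, so that, in the sense of distributions,
\begin{equation}\label{weakflow}
\Box\phi=-2(Du)\,\delta(z)\quad\text{in }(0,\infty)\times\R^3,\qquad\text{where }\Box=D^2-\Delta .
\end{equation}

Fix $\chi\in C_0^\infty(\{|\xb|<R\})$ with $\chi=1$ on $\overline\Omega$. The {\em local energy} is
\begin{equation}\label{energy}
\cE_\chi(t)=\tfrac12\big(\|u_t\|^2+\|\Delta u\|^2\big)+\Pi(u)+U\lb\tr\phi,u_x\rb+\tfrac12\int_{\R^3_+}\chi\big(\phi_t^2+|\nabla\phi|^2-U^2\phi_x^2\big).
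\end{equation}
Replacing $\chi$ by $1$ gives the total energy $\cE$. The next lemma is also proved in Section \ref{prelim}.

\begin{lemma}\label{bounds}
Every generalized solution satisfies
\begin{equation}\label{bdd}
\sup_{t\ge0}\Big(\|u\|_2+\|u_t\|+\|\nabla\phi\|_{L_2(\R^3_+)}+\|\phi_t\|_{L_2(\R^3_+)}\Big)<\infty,\qquad\int_0^\infty\|u_t\|^2dt<\infty .
\end{equation}
Moreover, $\cE_\chi$ is globally Lipschitz on $[0,\infty)$.
\end{lemma}

\subsection{Stationary problem}

The set $\cN$ of stationary solutions consists of the pairs $(\hat u,\hat\phi)\in H^2_0(\Omega)\times W$ such that
\begin{align}
\lb\Delta\hat u,\Delta\eta\rb+\lb F(\hat u),\eta\rb+U\lb\tr\hat\phi,\eta_x\rb&=0&&\text{for all }\eta\in H^2_0(\Omega),\label{S1}\\
\int_{\R^3_+}\big(\nabla\hat\phi\cdot\nabla\zeta-U^2\hat\phi_x\zeta_x\big)+U\lb\hat u_x,\tr\zeta\rb&=0&&\text{for all }\zeta\in W.\label{S2}
\end{align}
(In \cite{LW} a constant may be added to $\hat\phi$. That only enlarges $\cN$.) Since $U<1$, the Lax--Milgram lemma and \eqref{sob} show that \eqref{S2} has a unique solution $\hat\phi=\Phi\hat u$ for {\em every} $\hat u\in H^2_0(\Omega)$, and that $\Phi$ is bounded and linear. Testing \eqref{S2} with $\zeta(x,y,z)+\zeta(x,y,-z)$, where $\zeta\in C_0^\infty(\R^3)$, shows that the time-independent pair $(\hat u,\Phi\hat u)$ satisfies \eqref{weakflow}.

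\section{Main result and discussion}

\subsection{Main result}

\begin{theorem}\label{main}
Let $0\le U<1$, $k>0$, $\beta\ge0$, $p_0\in L_2(\Omega)$ and $F_0\in H^4(\Omega)$. Then every generalized solution of \eqref{sys} satisfies, for every $\rho>0$,
$$\lim_{t\to\infty}\ \inf_{(\hat u,\hat\phi)\in\cN}\Big\{\|u(t)-\hat u\|_2^2+\|u_t(t)\|^2+\|\phi(t)-\hat\phi\|^2_{H^1(K_\rho)}+\|\phi_t(t)\|^2_{L_2(K_\rho)}\Big\}=0 .$$
More precisely, every sequence $t_n\to\infty$ has a subsequence along which the expression in braces tends to zero for one $(\hat u,\hat\phi)\in\cN$ and all $\rho$.
\end{theorem}

The main theorem of \cite{LW} (Theorem 2.3 there) is the case of large $k$ and $\beta$ with compactly supported flow data. Theorem \ref{main} also contains the results of \cite{LW} on smooth data and on weak convergence.

\begin{corollary}\label{cor}
If the points of $\cN$ are isolated, then the expression in braces tends to zero as $t\to\infty$ for a single $(\hat u,\hat\phi)\in\cN$ and all $\rho$.
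\end{corollary}

\subsection{Discussion}

The earlier proofs establish compactness of the plate trajectory at individual times before turning to the flow. We reverse the order. Convergence of the plate {\em in time average} follows from one multiplier, and it already forces the flow to converge. The local energy then upgrades the convergence of the plate. Beyond basic functional analysis and Sobolev spaces, we use only the energy inequality and Huygens' principle for the wave equation in $\R^3$.

Several ingredients are borrowed. The plane wave in Section \ref{flowsec} is the one behind piston theory \cite{lighthill,AZ}. Splitting off a free wave and applying Huygens' principle is standard for this model \cite[Chapter 6]{CL}. The multiplier in Section \ref{platesec} is the usual equipartition multiplier, and deducing strong convergence from convergence of energies is in the spirit of Ball \cite{ball}. Lemma \ref{vk} and the bounds \eqref{bdd} are essentially known \cite{CL,webster}; we include their proofs for completeness.

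\section{Supporting results}

The proof rests on one statement about the plate and one about the flow. They are proved in Sections \ref{platesec} and \ref{flowsec}, independently of each other.

\begin{theorem}\label{platethm}
Let $(u,\phi)$ be a generalized solution. If $t_n\to\infty$ and $u(t_n)\rightharpoonup\hat u$ in $H^2_0(\Omega)$, then for every $L>0$,
$$\int_{t_n-L}^{t_n+L}\big(\|u_t\|^2+\|\Delta(u-\hat u)\|^2\big)\,dt\to0 .$$
\end{theorem}

\begin{theorem}\label{flowthm}
Let $(w,w_t,\psi,\psi_t)$ be continuous on $[0,\infty)$ with values in $H^2_0(\Omega)\times L_2(\Omega)\times W\times L_2(\R^3_+)$, and suppose that $\Box\psi=-2(Dw)\,\delta(z)$ for $t>0$. For every $\rho>0$ there are constants $L$ and $C$ such that
$$|\psi(\tau)|_\rho^2\le C\int_{\tau-L}^{\tau+L}\big(\|w_t\|^2+\|\Delta w\|^2\big)\,dt+o(1)\qquad\text{as }\tau\to\infty .$$
\end{theorem}

\subsection{From time averages to strong convergence---Proof of Theorem \ref{main}}

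It suffices to prove the statement about subsequences. Let $t_n\to\infty$. By \eqref{bdd} we may assume that $u(t_n)\rightharpoonup\hat u$ in $H^2_0(\Omega)$. Put $\hat\phi=\Phi\hat u$.

\vskip.2cm
\noindent{\em STEP 1: The flow converges.} Apply Theorem \ref{flowthm} to $w=u-\hat u$ and $\psi=\phi-\hat\phi$ at the times $\tau=t_n+s$. By Theorem \ref{platethm},
\begin{equation}\label{c1}
|(\phi-\hat\phi)(t_n+s)|_\rho\to0\qquad\text{for every }s\ge0\text{ and }\rho>0 .
\end{equation}
Theorem \ref{platethm} also gives, along a further subsequence,
\begin{equation}\label{c2}
\|u_t(t_n+s)\|+\|u(t_n+s)-\hat u\|_2\to0\qquad\text{for almost every }s\in(0,1).
\end{equation}

\vskip.2cm
\noindent{\em STEP 2: The limit is stationary.} In \eqref{weakplate} use the test function $\theta(t-t_n)\eta$, where $\eta\in H^2_0(\Omega)$, $\theta\in C_0^\infty(0,1)$ and $\int\theta=1$. By \eqref{c1}, \eqref{c2}, \eqref{sob} and Lemma \ref{vk}(i), the integrands converge for almost every $s=t-t_n$. They are bounded by \eqref{bdd}. Since $\int\theta'=0$, the limit is \eqref{S1}. Hence $(\hat u,\hat\phi)\in\cN$.

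\vskip.2cm
\noindent{\em STEP 3: The plate converges at the times $t_n$.} Let $\hat\cE$ be the local energy of the state $(\hat u,0,\hat\phi,0)$. By \eqref{c1} and \eqref{c2}, $\cE_\chi(t_n+s)\to\hat\cE$ for almost every $s\in(0,1)$. Since $\cE_\chi$ is Lipschitz, $\limsup_n|\cE_\chi(t_n)-\hat\cE|\le Cs$ for all such $s$. Thus $\cE_\chi(t_n)\to\hat\cE$.

At $t=t_n$ the last three terms of \eqref{energy} converge to the corresponding terms of $\hat\cE$. This follows from $\|u(t_n)-\hat u\|_*\to0$, Lemma \ref{vk}(i), and \eqref{c1} with $s=0$. Therefore
$$\|u_t(t_n)\|^2+\|\Delta u(t_n)\|^2\to\|\Delta\hat u\|^2 .$$
Since $\Delta u(t_n)\rightharpoonup\Delta\hat u$, we conclude that $\|u_t(t_n)\|^2+\|\Delta(u(t_n)-\hat u)\|^2\to0$. Together with \eqref{c1}, this proves Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main}, the continuous curve $u(t)$ is precompact in $H^2_0(\Omega)$, so its set of limit points as $t\to\infty$ is connected. The continuous map $\hat u\mapsto(\hat u,\Phi\hat u)$ sends this set into $\cN$. If the points of $\cN$ are isolated, the image is a single point. All the subsequential limits in Theorem \ref{main} then coincide.
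\end{proof}

\section{Preliminaries}\label{prelim}

\subsection{The nonlinearity---Proof of Lemma \ref{vk}}

For $u,w,\eta\in H^2(\Omega)$ we have $\|[u,w]\|_{L_1}\le C\|u\|_2\|w\|_2$ and $\|\eta\|_{L_\infty}\le C\|\eta\|_2$. The form $\lb[u,w],\eta\rb$ is symmetric in its three arguments if one of them lies in $H^2_0(\Omega)$. This follows by integration by parts and density from the identity
$$[u,w]=(wu_{yy})_{xx}+(wu_{xx})_{yy}-2(wu_{xy})_{xy}.$$

(i) For $u,w,\eta\in H^2_0(\Omega)$, symmetry gives
$$\lb\Delta(v(u)-v(w)),\Delta\eta\rb=-\lb[u+w,\eta],u-w\rb,\qquad \lb[u,F_0],u\rb-\lb[w,F_0],w\rb=\lb[u+w,F_0],u-w\rb.$$
The first identity yields
\begin{equation}\label{airy}
\|v(u)-v(w)\|_2\le C\|u+w\|_2\|u-w\|_* .
\end{equation}
Both estimates in (i) follow. The functional $\Pi$ is a continuous polynomial on $H^2_0(\Omega)$. The derivative of $\frac14\|\Delta v(u)\|^2$ in the direction $\eta$ is $-\lb[u,\eta],v(u)\rb=-\lb[u,v(u)],\eta\rb$, and that of $\frac12\lb[u,F_0],u\rb$ is $\lb[u,F_0],\eta\rb$. So $\Pi'=F$.

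(ii) Suppose that $\|u_n\|_*^2>\epsilon(\|\Delta u_n\|^2+\|\Delta v(u_n)\|^2)+n$ for every $n$. Then $w_n=u_n/\|u_n\|_*$ is bounded in $H^2_0(\Omega)$. Since $v$ is quadratic, $\|\Delta v(w_n)\|^2\le\epsilon^{-1}\|u_n\|_*^{-2}\to0$. A weak limit point $w$ satisfies $\|w\|_*=1$, and $v(w)=0$ by \eqref{airy}. Hence $[w,w]=0$. With $q=(x^2+y^2)/2$ we obtain
$$0=\lb[w,w],q\rb=\lb[w,q],w\rb=\lb\Delta w,w\rb=-\|\nabla w\|^2 .$$
So $w=0$, a contradiction. \qed

\subsection{The energy balance---Proof of Lemma \ref{bounds}}

For a strong solution, multiply the plate equation by $u_t$ and the flow equation by $\chi\phi_t$, integrate by parts in space, and add. The coupling terms combine as
$$\lb Du,\tr\phi_t\rb-\lb\tr D\phi,u_t\rb=U\lb u_x,\tr\phi_t\rb+U\lb\tr\phi,u_{xt}\rb=\frac{d}{dt}\,U\lb\tr\phi,u_x\rb .$$
The result is
\begin{equation}\label{balance}
\frac{d}{dt}\cE_\chi+k\|u_t\|^2=\int_{\R^3_+}\phi_t\big(U\chi_xD\phi-\nabla\chi\cdot\nabla\phi\big).
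\end{equation}
Integrated in time, this identity passes to generalized solutions. The same computation with $1$ in place of $\chi$ gives $\cE(t)+k\int_0^t\|u_t\|^2=\cE(0)$.

By \eqref{sob} and Young's inequality,
\begin{align*}
U|\lb\tr\phi,u_x\rb|&\le\tfrac{1-U^2}{4}\|\nabla\phi\|^2_{L_2(\R^3_+)}+C\|u\|_*^2,\\
\tfrac12|\lb[u,F_0],u\rb|+|\lb p_0,u\rb|&\le\tfrac14\|\Delta u\|^2+C\|u\|_*^2+C .
\end{align*}
Absorbing the terms $C\|u\|_*^2$ by Lemma \ref{vk}(ii), we find
$$\cE\ge\tfrac12\|u_t\|^2+\tfrac18\|\Delta u\|^2+\tfrac12\|\phi_t\|^2_{L_2(\R^3_+)}+\tfrac{1-U^2}{4}\|\nabla\phi\|^2_{L_2(\R^3_+)}-C .$$
This and the identity for $\cE$ give \eqref{bdd}. Then \eqref{balance} shows that $\frac{d}{dt}\cE_\chi$ is bounded. \qed

\section{Plate convergence in time average---Proof of Theorem \ref{platethm}}\label{platesec}

The integral of $\|u_t\|^2$ tends to zero by \eqref{bdd}. Put $w_n(s)=u(t_n+s)-\hat u$. For fixed $s$ and large $n$,
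$$\|w_n(s)\|\le\|u(t_n)-\hat u\|+|s|^{1/2}\Big(\int_{t_n-|s|}^\infty\|u_t\|^2dt\Big)^{1/2}\to0 .$$
Since $w_n(s)$ is bounded in $H^2_0(\Omega)$, it tends to zero weakly in that space, and hence in $\|\cdot\|_*$.

Choose $0\le\theta\in C_0^\infty(\R)$ with $\theta=1$ on $[-L,L]$. For large $n$, take $\eta(t)=\theta(t-t_n)(u(t)-\hat u)$ in \eqref{weakplate}. By \eqref{bdd}, \eqref{sob} and Lemma \ref{vk}(i), the functions $u_t$ and $\tr\phi$ are bounded in $L_2(\Omega)$, and $F(u)$ is bounded in $L_1(\Omega)$. So the right side of \eqref{weakplate} is at most $C\int(\|\eta\|_*+\|\eta_t\|)\,dt$. Writing $u(t_n+s)=w_n(s)+\hat u$ on the left side, we get
$$\int\theta\|\Delta w_n\|^2ds\le C\int_{\operatorname{supp}\theta}\Big(\|w_n(s)\|_*+|\lb\Delta\hat u,\Delta w_n(s)\rb|+\|u_t(t_n+s)\|\Big)ds .$$
The first two terms on the right contribute $o(1)$ by dominated convergence, and the third does so by \eqref{bdd}. \qed

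\section{The piston wave---Proof of Theorem \ref{flowthm}}\label{flowsec}

The substitution $x\mapsto x-Ut$ turns $\Box$ into the standard wave operator, so two classical facts apply. Let $\dot H^1=\{r\in L_6(\R^3):\nabla r\in L_2(\R^3)\}$, in which $C_0^\infty(\R^3)$ is dense. Write $\|r(t)\|_E=\|\nabla r(t)\|_{L_2(\R^3)}+\|r_t(t)\|_{L_2(\R^3)}$. By Sobolev's inequality, $|r(t)|_\rho\le C_\rho\|r(t)\|_E$.

\begin{enumerate}
\item[(E)] {\em Energy inequality} \cite[Chapter I]{sogge}. Given $h\in C([a,\infty);L_2(\R^3))$ and Cauchy data in $\dot H^1\times L_2$ at time $a$, the equation $\Box r=h$ has a solution with $(r,r_t)\in C([a,\infty);\dot H^1\times L_2)$. With $C$ independent of $t$, it satisfies
$$\|r(t)\|_E\le C\Big(\|r(a)\|_E+\int_a^t\|h(s)\|_{L_2(\R^3)}ds\Big).$$
\item[(H)] {\em Huygens' principle} \cite[Section 6.2]{hormander}. A distribution $\zeta$ on $\R\times\R^3$ that vanishes for $t<0$ equals $G*\Box\zeta$, where the fundamental solution $G$ is supported on the cone $|\xb-(Ut,0,0)|=t$.
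\end{enumerate}
On this cone $0\le(1-U)t\le|\xb|$. So (H) has the following consequence.
\begin{enumerate}
\item[(H$'$)] Let $\zeta$ vanish for $t<0$, and let $T>(R'+\rho)/(1-U)$. If $\Box\zeta$ is supported in $\{|\xb|\le R'\}$ and vanishes for $|t-\tau|<T$, then $\zeta$ vanishes near $\{\tau\}\times K_\rho$.
\end{enumerate}
Fix $\rho$, and set $T=1+(R+\rho)/(1-U)$ and $L=2T$.

\vskip.2cm
\noindent{\em STEP 1: The initial data leave $K_\rho$.} Let $\psi^*$ solve $\Box\psi^*=0$ with the same Cauchy data as $\psi$ at $t=0$. We claim that
\begin{equation}\label{free}
|\psi^*(\tau)|_\rho\to0\qquad\text{as }\tau\to\infty.
\end{equation}
For data in $C_0^\infty(\R^3)$, the distribution $\Box(\mathbf 1_{t>0}\psi^*)$ has compact support. By (H$'$), $|\psi^*(\tau)|_\rho=0$ for large $\tau$. The general case follows by density, because the bound in (E) is uniform in time.

\vskip.2cm
\noindent{\em STEP 2: The wave emitted by the recent motion has finite energy.} For $h\in L_2(\R\times\R^2)$ define
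$$(Ph)(t,x,y,z)=h(t-|z|,\,x-U|z|,\,y).$$
A change of variables gives
\begin{equation}\label{Piso}
\|Ph(t)\|^2_{L_2(\R^3)}=2\int_{-\infty}^t\|h(s)\|^2_{L_2(\R^2)}\,ds ,
\end{equation}
and $Ph\in C(\R;L_2(\R^3))$ by density. The operator $P$ commutes with $\partial_t$, $\partial_x$ and $\partial_y$. For $g\in C_0^\infty(\R\times\R^2)$,
$$\partial_zPg=-\operatorname{sgn}(z)\,PDg,\qquad\partial_z^2Pg=PD^2g-2(Dg)\,\delta(z).$$
The terms $PD^2g$ therefore cancel in $\Box Pg$, leaving
\begin{equation}\label{key}
\Box Pg=2(Dg)\,\delta(z)-P\Delta g .
\end{equation}
By mollification and \eqref{Piso}, the formulas for the first derivatives of $Pg$ and the identity \eqref{key} remain valid for compactly supported $g\in H^1(\R\times\R^2)$ with $\Delta g\in L_2(\R\times\R^2)$.

Fix $\theta\in C_0^\infty(-L,L)$ with $\theta=1$ on $[-T,T]$. For $\tau>L$ take $g(t)=\theta(t-\tau)w(t)$. This $g$ is admissible, because the extension by zero of a function in $H^2_0(\Omega)$ lies in $H^2(\R^2)$. Moreover,
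$$\|g\|_{H^1}^2+\|\Delta g\|_{L_2}^2\le CA,\qquad\text{where } A=\int_{\tau-L}^{\tau+L}\big(\|w_t\|^2+\|\Delta w\|^2\big)\,dt .$$
By \eqref{Piso}, $\|Pg(t)\|_E^2+\|P\Delta g(t)\|_{L_2(\R^3)}^2\le CA$ for all $t$, and both functions vanish for $t\le\tau-L$.

Let $r$ be the solution of $\Box r=-P\Delta g$ that vanishes for $t\le\tau-L$, and put $\Psi=r-Pg$. By \eqref{key} and (E),
\begin{equation}\label{Psi}
\Box\Psi=-2(Dg)\,\delta(z),\qquad\Psi=0\ \text{ for }t\le\tau-L,\qquad\|\Psi(\tau)\|_E^2\le CA,
\end{equation}
with $C$ independent of $\tau$.

\vskip.2cm
\noindent{\em STEP 3: Nothing else is seen in $K_\rho$.} The function $\zeta=\mathbf 1_{t>0}(\psi-\psi^*)-\Psi$ vanishes for $t<0$. Since $\psi-\psi^*$ has zero Cauchy data, the cutoff produces no term on $\{t=0\}$, and
$$\Box\zeta=-2\cdot\mathbf 1_{t>0}\,D(w-g)\,\delta(z).$$
This source is supported in $\{|\xb|\le R\}$ and vanishes for $|t-\tau|<T$. By (H$'$), $\psi=\psi^*+\Psi$ near $\{\tau\}\times K_\rho$. All three functions are continuous in time in the energy norm, so
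$$|\psi(\tau)|_\rho\le|\psi^*(\tau)|_\rho+C_\rho\|\Psi(\tau)\|_E .$$
The theorem now follows from \eqref{free} and \eqref{Psi}. \qed

\section{Discussion of the damping coefficients}

The viscous damping was used only to make $\int_0^\infty\|u_t\|^2dt$ finite, so the size of $k>0$ is irrelevant. The static coefficient $\beta$ played no role. Large damping enters \cite{LW} because two different trajectories must be kept close for all time. Here one trajectory is compared with one of its own limit points, on time windows of fixed length. The argument gives no rate of convergence, and it does not cover $k=0$.

\end{document}
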